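# A short proof of uniqueness of the measure of maximal entropy for random automorphisms of complex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen proved that a non-elementary random walk on the automorphism group of a compact complex surface, with a finite logarithmic moment, has a unique measure of maximal fiber entropy: the normalized intersection of the Cantat–Dujardin currents. We give a short proof based on integration by parts and a weighted form of Gromov's volume argument. It uses no Pesin theory, Ledrappier–Young theory, laminar currents or Yomdin theory. The same estimates show that the measure is mixing without an exponential moment.

## 1. Introduction

Let $X$ be a compact complex surface and $\mu$ a Borel probability measure on $\operatorname{Aut}(X)$ with
$$\int\big(\log\|f\|_{C^1}+\log\|f^{-1}\|_{C^1}\big)\,d\mu(f)<\infty .$$
Assume that the group generated by $\operatorname{supp}\mu$ is non-elementary, that is, its action on cohomology contains a non-abelian free group. Then $X$ is projective [CD].

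Put $\Omega=(\operatorname{supp}\mu)^{\mathbb Z}$ and $P=\mu^{\mathbb Z}$, and let $\sigma$ be the shift. Define
$$F(\omega,x)=(\sigma\omega,\omega_0(x)),\qquad f^n_\omega=\omega_{n-1}\circ\dots\circ\omega_0 .$$
Let $S(\mu)$ be the set of $F$-invariant probability measures on $\Omega\times X$ with marginal $P$. For $\nu\in S(\mu)$, write $\nu_\omega$ for its fiber measures and $h_\nu$ for its fiber entropy.

Let $\lambda>0$ be the Furstenberg exponent, the almost sure limit of $\frac1n\log\|(f^n_\omega)^*\|_{H^{1,1}}$. Let $T^\pm_\omega$ be the limit currents of Cantat and Dujardin, recalled in §2, and set
$$m_\omega=\frac{T^+_\omega\wedge T^-_\omega}{\int_X T^+_\omega\wedge T^-_\omega},\qquad m=\int\delta_\omega\otimes m_\omega\,dP(\omega).$$

**Theorem 1** (Cohen [Co, Theorem 1.1]). *The measure $m$ belongs to $S(\mu)$ and $h_m=\lambda$. Every other $\nu\in S(\mu)$ has $h_\nu<\lambda$.*

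**Theorem 2.** *Under the same hypotheses, $m$ is mixing for $F$.*

### Previous work

For a single map, uniqueness is due to Bedford, Lyubich and Smillie [BLS] for Hénon maps, to Cantat [Ca] for surface automorphisms, and to De Thélin and Dinh [DD] for Kähler automorphisms with simple action on cohomology. Luo and Zhou [LZ1, LZ2] recently gave another proof for a single map, using symbolic coding of hyperbolic measures and counts of periodic points.

The only proof of Theorem 1 that I know is Cohen's. It obtains a measure of entropy $\lambda$ from the variational principle, the theorems of Gromov [Gr] and Kifer–Yomdin [KY], and upper semicontinuity of entropy. It then follows the strategy of [BLS]. Pesin theory, Ledrappier–Young theory and Ahlfors–Nevanlinna currents identify the unstable conditional measures, and a long argument shows that these equidistribute along sets of times of high density. Cohen also proves mixing, assuming an exponential moment.

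### What is new

The proof of Theorem 1 is new, as is Theorem 2 under the logarithmic moment alone. Apart from textbook facts, we use two results: the Cantat–Dujardin construction, which is needed to define $m$, and the elementary half of the random variational principle. No result of [Co] is used.

The idea is as follows. Suppose that $\int e^\varphi dm_\omega<1$. Multiply a positive current by $e^\varphi$, push it forward for a long time, and repeat. Each push-forward makes the current almost proportional to $T^-$, so each multiplication decreases its pairing with $T^+$. The weights therefore do not increase volume growth, and Gromov's argument bounds their pressure by $\lambda$. A measure for which the logarithm of the weights has positive mean must then have entropy less than $\lambda$. The same calculus, applied to cut-off functions, gives $h_m\ge\lambda$.

Several ingredients have precedents.

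- Briend and Duval [BD] used a relative form of Gromov's argument to prove uniqueness for endomorphisms of $\mathbb P^k$.
- Estimates on the boundary of a truncated current go back to Bedford and Smillie [BS]. Identifying a limit current by its class is done in [DD, Co].
- The telescoping of potentials in Lemma 4 is as in [CD].
- Products of cut-offs along an orbit appear in [DGV]. Working with a high iterate at a small scale is Yomdin's idea [Yo].

## 2. Notation and quoted results

Fix a Kähler form $\kappa$ with $\int\kappa^2=1$, and normalize $dd^c=i\partial\bar\partial$. For a real $(1,1)$-form $\theta$, let $|\theta|$ be the least $t$ with $-t\kappa\le\theta\le t\kappa$. Identify $H^{1,1}(X,\mathbb R)$ with the space $\mathcal H$ of harmonic real $(1,1)$-forms, and write $\theta\cdot\theta'=\int\theta\wedge\theta'$.

Put $L(f)=\max(\operatorname{Lip}f,\operatorname{Lip}f^{-1})\ge1$. Then $f^*\kappa\le L(f)^2\kappa$ and $\log L\in L^1(\mu)$. We write $m_\omega(\varphi)$ for $\int\varphi\,dm_\omega$.

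Terms $o(n)$ may depend on $\omega$, but are uniform in all indices between $0$ and $n$. This uses the fact that $c_j=o(j)$ implies $\max_{j\le n}|c_j|=o(n)$.

**A. The limit currents** [CD, §§5–6, applied to $\mu$ and to the reversed walk]. On an invariant set of full measure there are closed positive $(1,1)$-currents $T^\pm_\omega$, depending measurably on $\omega$, with classes $e^\pm_\omega\in\mathcal H$, such that:

- **(A1)** $e^\pm_\omega\cdot\kappa=1$, $\ e^\pm_\omega\cdot e^\pm_\omega=0$, and $\beta(\omega):=e^+_\omega\cdot e^-_\omega>0$.
- **(A2)** $T^\pm_\omega$ has continuous potentials and is the only closed positive current in its class.
- **(A3)** There are positive numbers $a_n(\omega),b_n(\omega)$ with
$$(f^n_\omega)^*T^+_{\sigma^n\omega}=a_n(\omega)T^+_\omega,\qquad (f^n_\omega)_*T^-_\omega=b_n(\omega)T^-_{\sigma^n\omega},$$
and $\int\log a_1\,dP=\int\log b_1\,dP=\lambda$ (Furstenberg's formula).

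Both $a_n$ and $b_n$ are multiplicative cocycles. By Birkhoff's theorem and invariance of the intersection form, almost surely
$$a_n=e^{\lambda n+o(n)},\qquad \beta(\sigma^n\omega)=\beta(\omega)\,a_n/b_n=e^{o(n)}.\tag{1}$$

Write $T^+_\omega=e^+_\omega+dd^cu_\omega$ with $u_\omega\in C(X)$ and $\int u_\omega\kappa^2=0$. The map $\omega\mapsto u_\omega\in C(X)$ is measurable. Indeed, solving a Laplace equation shows that $\int u_\omega h\,\kappa^2$ is measurable for each smooth $h$, and these functionals generate the Borel sets of $C(X)$. For smooth $\varphi$,
$$m_\omega(\varphi)=\beta(\omega)^{-1}\int(\varphi\, e^+_\omega+u_\omega\,dd^c\varphi)\wedge T^-_\omega ,$$
so $m_\omega$ is measurable too. By (A3), $(\omega_0)_*m_\omega=m_{\sigma\omega}$. Hence $m\in S(\mu)$.

**B. Fiber entropy** [Bo, Ki]. Let $\nu\in S(\mu)$. Let $\xi$ be a countable measurable partition of $\Omega\times X$ whose traces $\xi_\omega$ on the fibers satisfy $\int H_{\nu_\omega}(\xi_\omega)\,dP<\infty$. Then $h_\nu$ is the supremum, over such $\xi$, of
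$$\lim_n\frac1n\int H_{\nu_\omega}\Big(\bigvee_{0\le j<n}(f^j_\omega)^{-1}\xi_{\sigma^j\omega}\Big)\,dP.\tag{2}$$
Finite partitions give the same supremum.

A set $\Sigma\subset X$ is $(\omega,n,\varepsilon)$-separated if $\max_{0\le j<n}d(f^j_\omega x,f^j_\omega y)>\varepsilon$ for all distinct $x,y\in\Sigma$. Let $\psi(\omega,x)$ be bounded, measurable, and continuous in $x$. Put
$$\Pi_n(\omega,\varepsilon)=\sup_\Sigma\sum_{x\in\Sigma}\exp\sum_{0\le j<n}\psi(F^j(\omega,x)),$$
where $\Sigma$ runs over these separated sets. The elementary half of the variational principle says that
$$h_\nu+\int\psi\,d\nu\le\lim_{\varepsilon\to0}\limsup_n\frac1n\int\log\Pi_n(\omega,\varepsilon)\,dP.\tag{3}$$

**C. Charts.** By translating and scaling a finite atlas, choose for each $x\in X$ a holomorphic chart $z_x$ onto the ball of radius $2$ in $\mathbb C^2$, with $z_x(x)=0$. Put $U(x,r)=\{|z_x|<r\}$ for $r\le2$. There is $c\in(0,1)$, independent of $x$ and $r$, such that:

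- $\kappa\ge c\,dd^c|z_x|^2$ on $U(x,2)$;
- $U(x,r)$ lies between the metric balls about $x$ of radii $cr$ and $r/c$;
- every $\theta\in\mathcal H$ has a potential on $U(x,2)$ bounded by $|\theta|/c$.

We also use Lelong's inequality [De, Chapter III]. If $Y$ is a closed complex surface in a ball of radius $r$ in $\mathbb C^d$, passing through the center, then $\int_Y(dd^c|z|^2)^2\ge r^4$, whatever the value of $d$.

## 3. Weighted currents

A *weighted current* is a pair $Q=(V,R)$, where $V$ is a smooth real function and $R$ is a closed positive $(1,1)$-current on $X$. It represents the positive current $V^2R$. For smooth real $v$ and $g\in\operatorname{Aut}(X)$, put
$$vQ=(vV,R),\qquad g_*Q=(V\circ g^{-1},g_*R),\qquad\langle Q,T\rangle=\int V^2\,T\wedge R .$$
Here $T$ is defined near $\operatorname{supp}V$ and is the sum of a smooth form and a term $dd^cu$ with $u$ continuous. As usual,
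$$\langle Q,dd^cu\rangle=\int u\,dd^c(V^2)\wedge R .$$
If $T$ is closed and positive, this is the Bedford–Taylor product, and $\langle Q,T\rangle\ge0$.

The *mass* and the *energy* of $Q$ are
$$M(Q)=\langle Q,\kappa\rangle,\qquad E(Q)=\int dV\wedge d^cV\wedge R+\int\big|dd^c(V^2)\wedge R\big| .$$
The last term is the total variation of a signed measure. The essential point is that $E$ involves no metric.

**Lemma 3.**

(a) *$E(g_*Q)=E(Q)$ and $\langle g_*Q,T\rangle=\langle Q,g^*T\rangle$.*

(b) *$|\langle Q,dd^cu\rangle|\le E(Q)\max_{\operatorname{supp}V}|u|$.*

(c) *Suppose $|v|\le1$. Let $\gamma$ be a smooth form near $\operatorname{supp}V$ with $dv\wedge d^cv\le\gamma$ and $\pm dd^c(v^2)\le\gamma$ there. Then*
$$E(vQ)\le7\big(E(Q)+\langle Q,\gamma\rangle\big).$$
*In particular, for every smooth $v$ there is $C_v$ such that $(M+E)(vQ)\le C_v\,(M+E)(Q)$ for all $Q$.*

(d) *For each smooth $1$-form $\alpha$, $\ |\int\alpha\wedge d(V^2R)|\le C_\alpha\sqrt{M(Q)E(Q)}$.*

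*Proof.* Parts (a) and (b) follow from the definitions. Part (d) is the Cauchy–Schwarz inequality applied to $d(V^2R)=2V\,dV\wedge R$.

For (c), put $\tau=(v^2\,dV\wedge d^cV+V^2\,dv\wedge d^cv)\wedge R$. The Leibniz rule gives
$$dd^c(v^2V^2)\wedge R=\big(v^2dd^c(V^2)+V^2dd^c(v^2)+8vV\,dv\wedge d^cV\big)\wedge R .$$
By Cauchy–Schwarz, $|8vV\,dv\wedge d^cV\wedge R|\le4\tau$ and $d(vV)\wedge d^c(vV)\wedge R\le2\tau$. Adding these bounds gives (c). ∎

We now introduce two nonnegative quantities:
$$Z_\omega(Q)=\langle Q,T^+_\omega\rangle,$$
$$D_\omega(Q)=E(Q)+\max\big\{|\langle Q,\theta\rangle|:\ \theta\in\mathcal H,\ |\theta|\le1,\ \theta\cdot e^-_\omega=0\big\}.$$
The *defect* $D_\omega$ measures how far $V^2R$ is from being closed with class proportional to $e^-_\omega$. Under the dynamics, $Z$ grows exponentially and $D$ does not.

**Lemma 4.** *There are measurable functions $q_n(\omega)\le e^{o(n)}$ such that, for almost every $\omega$, all $n\ge1$ and all $Q$,*
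$$Z_{\sigma^n\omega}\big((f^n_\omega)_*Q\big)=a_n(\omega)Z_\omega(Q),\qquad D_{\sigma^n\omega}\big((f^n_\omega)_*Q\big)\le q_n(\omega)\,(M+E)(Q).$$

*Proof.* The identity follows from (A3). For the inequality, write $e_j^\pm=e^\pm_{\sigma^j\omega}$ and $\beta_j=\beta(\sigma^j\omega)$. Constants $C$ depend only on $(X,\kappa)$.

Take $\theta\in\mathcal H$ with $|\theta|\le1$ and $\theta\cdot e_n^-=0$. For $0\le j\le n$, let $\theta_j\in\mathcal H$ be the class of $(f^{n-j}_{\sigma^j\omega})^*\theta$. By (A3),
$$\theta_j\cdot e_j^-=0,\qquad|\theta_j\cdot e_j^+|\le a_j/a_n,\qquad|\theta_j\cdot\theta_j|=|\theta\cdot\theta|\le C .$$

By the Hodge index theorem, the intersection form is negative semidefinite on $(e_j^-)^\perp$. This hyperplane contains $\theta_j$. It also contains $\kappa-e_j^+/\beta_j$, whose square is $1-2/\beta_j$. Cauchy–Schwarz on the hyperplane therefore gives
$$|\theta_j\cdot\kappa|\le C\beta_j^{-1/2}+\frac{a_j}{a_n\beta_j}.$$
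The quadratic form $\eta\mapsto2(\eta\cdot\kappa)^2-\eta\cdot\eta$ is positive definite on $\mathcal H$, again by the Hodge index theorem. Using (1), we get
$$|\theta_j|\le p_n(\omega):=C\max_{0\le i\le n}\Big(1+\beta_i^{-1/2}+\frac{a_i}{a_n\beta_i}\Big)\le e^{o(n)} .$$

By the $dd^c$-lemma, $\omega_j^*\theta_{j+1}=\theta_j+dd^cw_j$ with $w_j$ smooth and of mean zero. The Green operator of the Laplacian is bounded on $L^\infty$, so $\|w_j\|_\infty\le CL(\omega_j)^2p_n$. Telescoping gives
$$(f^n_\omega)^*\theta=\theta_0+dd^c\sum_{0\le j<n}w_j\circ f^j_\omega .$$
By Lemma 3(a) and (b), the inequality holds with $q_n=1+Cn\,p_n\max_{0\le j<n}L(\omega_j)^2$. This is $e^{o(n)}$ because $\log L$ is integrable. ∎

The next lemma involves no dynamics. It says that, up to the defect, the weight $v^2$ multiplies $Z_\omega$ by at most about $m_\omega(v^2)$.

**Lemma 5.** *Let $v$ be smooth and $\varepsilon>0$. There is a finite measurable function $K\ge1$ on $\Omega$ such that, for almost every $\omega$ and all $Q$,*
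$$(M+E)(Q)\le K(\omega)\,(Z_\omega+D_\omega)(Q),\tag{4}$$
$$Z_\omega(vQ)\le\big(m_\omega(v^2)+\varepsilon\big)Z_\omega(Q)+K(\omega)D_\omega(Q).\tag{5}$$

*Proof.* Fix $\omega$, and drop it from $Z,D,T^\pm,e^\pm$ and $\beta$.

*Claim. If $M(Q_i)=1$ and $D(Q_i)\to0$, then $Z(wQ_i)\to\beta\,m_\omega(w^2)$ for every smooth $w$.*

Write $Q_i=(V_i,R_i)$, and let $T$ be a cluster value of the positive currents $V_i^2R_i$. It has mass one, and it is closed by Lemma 3(d). Its class is orthogonal to $(e^-)^\perp$, so it is a multiple of $e^-$. The mass shows that this class equals $e^-$. By (A2), $T=T^-$. Thus $V_i^2R_i\to T^-$.

Given $\delta>0$, approximate $u_\omega$ uniformly by a smooth function. This gives $T^+=\alpha+dd^cu$ with $\alpha$ smooth and $\|u\|_\infty\le\delta$. We have $\langle wQ_i,\alpha\rangle\to\int w^2\alpha\wedge T^-$. By Lemma 3(b) and (c), replacing $\alpha$ by $T^+$ changes both sides by $O(\delta)$, uniformly in $i$. The claim follows.

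Since $E\le D$, it suffices to prove (4) for $M$ alone. If no constant works, there are $Q_i$ with $M(Q_i)=1$ and $(Z+D)(Q_i)\to0$. The claim with $w=1$ gives $Z(Q_i)\to\beta>0$, a contradiction.

If no constant works in (5), there are $Q_i$ with
$$Z(vQ_i)>\big(m_\omega(v^2)+\varepsilon\big)Z(Q_i)+i\,D(Q_i).$$
Then $V_i^2R_i\ne0$, so we may rescale $R_i$ to get $M(Q_i)=1$. By Lemma 3(b) and (c), the left side is at most $C(1+D(Q_i))$, with $C$ independent of $i$. Hence $D(Q_i)\to0$. The claim now gives $\beta\,m_\omega(v^2)\ge\beta\,(m_\omega(v^2)+\varepsilon)$, a contradiction.

It remains to choose $K$ measurably. For a fixed value of $K$ and a fixed $Q$, (4) and (5) are closed conditions on the measurable data
$$\big(e^+_\omega,\,u_\omega,\,e^-_\omega,\,m_\omega(v^2)\big)\in\mathcal H\times C(X)\times(\mathcal H\setminus\{0\})\times\mathbb R .$$
Requiring them for all $Q$ is still a closed condition. So the least admissible integer $K(\omega)\ge1$ is measurable. ∎

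## 4. The upper bound and uniqueness

**Proposition 6.** *Let $\varphi\in C^\infty(X)$. Let $B\subset\Omega$ be a set of positive measure on which $m_\omega(e^\varphi)<1$. Then there is $A\subset B$ with $P(A)>0$ such that*
$$h_\nu+\int_A\nu_\omega(\varphi)\,dP\le\lambda\qquad\text{for all }\nu\in S(\mu).$$

*Proof.* **Step 1: the choice of $A$.** Put $v=e^{\varphi/2}$. Apply Lemma 5 with $\varepsilon$ small, and shrink $B$ while keeping its measure positive. We may then assume that $m_\omega(v^2)+\varepsilon\le\rho$ and $K(\omega)\le K$ on $B$, for constants $\rho\in(0,1)$ and $K$. Put
$$\|Q\|_\omega=Z_\omega(Q)+(K/\rho)D_\omega(Q).$$
For $\omega\in B$, inequalities (4) and (5) give
$$(M+E)(Q)\le K\|Q\|_\omega,\qquad Z_\omega(vQ)\le\rho\|Q\|_\omega.\tag{6}$$
By Lemma 4 and Lemma 3(c),
$$\big\|(f^n_\omega)_*(vQ)\big\|_{\sigma^n\omega}\le\big(\rho\,a_n+\rho^{-1}K^2C_v\,q_n\big)\|Q\|_\omega .$$
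Now $q_n/a_n\to0$ almost surely. After shrinking $B$ again, there is an integer $n_0\ge1$ such that
$$\big\|(f^n_\omega)_*(vQ)\big\|_{\sigma^n\omega}\le a_n(\omega)\|Q\|_\omega\qquad(\omega\in B,\ n\ge n_0,\ \text{all }Q).\tag{7}$$
Increase $n_0$ so that $\max\varphi\le\lambda n_0$.

Choose $A\subset B$ of positive measure with $A\cap\sigma^{-j}A=\emptyset$ for $0<j<n_0$. To do so, intersect $B$ with a small neighborhood of a non-periodic point in the support of $P|_B$. Such a point exists because $\mu$ is not a Dirac mass.

**Step 2: weighted volume growth.** Fix a typical $\omega$. Write $f^j=f^j_\omega$ and $\kappa_j=(f^j)^*\kappa$, and put
$$I_n=\{0\le t<n:\sigma^t\omega\in A\},\qquad W_n=\prod_{t\in I_n}e^{\varphi\circ f^t}.$$
We claim that
$$\int_XW_n\Big(\sum_{0\le j<n}\kappa_j\Big)^2\le e^{\lambda n+o(n)}.\tag{8}$$

Let $s\le t$ belong to $I_n$. Start at time $s$ with $Q=(1,\kappa)$, for which $\|Q\|_{\sigma^s\omega}\le1+K/\rho$. Apply (7) from each visit to $A$ to the next, up to time $t$. Then bound the mass at time $t$ by (6). The result is
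$$\int_X\Big(\prod_{i\in I_n\cap[s,t)}e^{\varphi\circ f^i}\Big)\,\kappa_s\wedge\kappa_t\le K(1+K/\rho)\,\frac{a_t}{a_s}=e^{\lambda(t-s)+o(n)} .$$
The product $W_n$ has at most $1+(n-t+s)/n_0$ other factors, and each is at most $e^{\lambda n_0}$. Therefore
$$\int_XW_n\,\kappa_s\wedge\kappa_t\le e^{\lambda n+o(n)}\qquad(s,t\in I_n).$$

It remains to treat the times outside $I_n$. By Birkhoff's theorem for $1_A$, every $j<n$ is within $o(n)$ of some $t\in I_n$. By Birkhoff's theorem for $\log L$, the sum of $\log L(\omega_i)$ over the indices between $j$ and $t$ is then $o(n)$. Hence $\kappa_j\le e^{o(n)}\kappa_t$. Summing over the $n^2$ pairs of indices proves (8).

**Step 3: Gromov's argument.** Fix $\varepsilon'\in(0,1)$ and put $r=c\varepsilon'/2$. Let $\Sigma$ be $(\omega,n,\varepsilon')$-separated. For $x\in\Sigma$, consider the map
$$\Phi_x(y)=\big(z_{f^jx}(f^jy)\big)_{0\le j<n}\in\mathbb C^{2n}.$$
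Let $Y_x\subset X$ be the set where $\Phi_x$ is defined and $|\Phi_x|<r$. The sets $Y_x$ are disjoint, because $\Sigma$ is separated.

The map $\Phi_x$ embeds $Y_x$ as a closed complex surface through the center of the ball of radius $r$ in $\mathbb C^{2n}$. Indeed, its image is the part of the compact surface $\{(f^jy)_{j<n}:y\in X\}\subset X^n$ lying in that coordinate ball. Lelong's inequality gives
$$\int_{Y_x}\Big(\sum_{0\le j<n}\kappa_j\Big)^2\ge c^2r^4 .$$
For $y\in Y_x$, Cauchy–Schwarz gives $\sum_{j<n}d(f^jx,f^jy)\le\sqrt n\,r/c\le\sqrt n$. So $W_n(x)\le e^{\operatorname{Lip}(\varphi)\sqrt n}\,W_n(y)$. Together with (8), this yields
$$\sum_{x\in\Sigma}W_n(x)\le c^{-2}r^{-4}e^{\operatorname{Lip}(\varphi)\sqrt n}\int_XW_n\Big(\sum_{0\le j<n}\kappa_j\Big)^2\le e^{\lambda n+o(n)} .$$

For $\psi(\omega,x)=1_A(\omega)\varphi(x)$, this says that $\limsup\frac1n\log\Pi_n(\omega,\varepsilon')\le\lambda$ almost surely. For fixed $\varepsilon'$, the functions $\frac1n\log\Pi_n(\cdot,\varepsilon')$ are uniformly bounded, since $X$ is compact and $\psi$ is bounded. Fatou's lemma and (3) finish the proof. ∎

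**Corollary 7.** *Every $\nu\in S(\mu)$ has $h_\nu\le\lambda$, and the inequality is strict if $\nu\ne m$.*

*Proof.* Take $B=\Omega$ and $\varphi=-\delta$, a negative constant. Proposition 6 gives $h_\nu\le\lambda+\delta$, and we let $\delta\to0$.

Suppose $\nu\ne m$. Then $\nu_\omega\ne m_\omega$ on a set of positive measure. For each such $\omega$ there is a smooth $\varphi$ with $m_\omega(\varphi)<0<\nu_\omega(\varphi)$. After multiplying $\varphi$ by a small positive number, we have
$$m_\omega(e^\varphi)<1\qquad\text{and}\qquad\nu_\omega(\varphi)>0 .$$
These conditions are open in the uniform norm, so $\varphi$ may be taken from a fixed countable dense set of smooth functions. Hence a single $\varphi$ satisfies both conditions on a set $B$ of positive measure. Proposition 6 gives
$$h_\nu\le\lambda-\int_A\nu_\omega(\varphi)\,dP<\lambda.\qquad∎$$

## 5. The entropy of $m$

**Proposition 8.** $h_m\ge\lambda$.

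*Proof.* Fix $N\ge1$. Constants $C,C_1,C_2$ below depend only on $X$, $\kappa$, the charts and $\mu$. Put
$$r(\omega)=\frac{c^2}{2\lceil L(f^N_\omega)\rceil}\le\frac12 .$$
Then
$$f^N_\omega\big(U(x,2r(\omega))\big)\subset U(f^N_\omega x,1)\quad\text{for all }x,\qquad\int\log(1/r)\,dP\le CN.\tag{9}$$

For each of the countably many values of $r$, fix a partition of $X$ into at most $Cr^{-4}$ Borel sets of diameter less than $cr$, and number its pieces. Let $\xi_\omega$ be the partition corresponding to $r(\omega)$. By (9), $\int\log\#\xi_\omega\,dP<\infty$, so this family may be used in (2). We bound the measure of the atoms of
$$\xi^k_\omega=\bigvee_{0\le j<k}(f^{jN}_\omega)^{-1}\xi_{\sigma^{jN}\omega}.$$

Fix a smooth $\chi:\mathbb C^2\to[0,1]$ that equals $1$ on the unit ball and has compact support in the open ball of radius $2$. By compactness of its support,
$$d\chi\wedge d^c\chi\le C\,dd^c\log(1+|z|^2),\qquad\pm dd^c(\chi^2)\le C\,dd^c\log(1+|z|^2).\tag{10}$$

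Fix $\omega$ and $x$. Write $g_j=f^{jN}_\omega$, $x_j=g_j(x)$ and $r_j=r(\sigma^{jN}\omega)$. Let $v_j=\chi(z_{x_j}/r_j)$, extended by zero to $X$. Define
$$V_k=\prod_{0\le j<k}v_j\circ g_j,\qquad Q_k=(V_k,T^-_\omega).$$
The function $V_k$ equals $1$ on the atom $\xi^k_\omega(x)$. For $k\ge1$, (9) shows that
$$g_k(\operatorname{supp}V_k)\subset U(x_k,1).\tag{11}$$

Put $\ell_k=\log(r_k^2+|z_{x_k}|^2)$ on $U(x_k,2)$. On $U(x_k,1)$ we have $|\ell_k|\le2\log(1/r_k)$. By rescaling (10), we may apply Lemma 3(c) to $Q_k$ with $v=v_k\circ g_k$ and $\gamma=C\,dd^c(\ell_k\circ g_k)$. Lemma 3(b) and (11) then give, for $k\ge1$,
$$E(Q_{k+1})\le7\big(1+2C\log(1/r_k)\big)E(Q_k)\le G(\sigma^{kN}\omega)\,E(Q_k),\tag{12}$$
where $G=C_1\log(1/r)\ge1$. Thus a cut-off at scale $r$ costs only a factor of order $\log(1/r)$. For the first cut-off, Lemma 3(c) gives $E(Q_1)\le Cr_0^{-2}$.

The classes $e^+_\omega$ are bounded in $\mathcal H$, by (A1). So on every chart $U(y,2)$, the current $T^+_\omega$ has a continuous potential bounded by $\tau(\omega)=C+\|u_\omega\|_\infty$. We have $T^+_\omega=a_{kN}^{-1}\,g_k^*T^+_{\sigma^{kN}\omega}$. Applying Lemma 3(b) once more, with (11) and (12), we obtain
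$$m_\omega\big(\xi^k_\omega(x)\big)\le\frac{\langle Q_k,T^+_\omega\rangle}{\beta(\omega)}\le\frac{\tau(\sigma^{kN}\omega)\,E(Q_k)}{\beta(\omega)\,a_{kN}(\omega)}\le\frac{C\,\tau(\sigma^{kN}\omega)}{\beta(\omega)\,r(\omega)^2\,a_{kN}(\omega)}\prod_{j=1}^{k-1}G(\sigma^{jN}\omega).$$

Call the right side $\Delta_k(\omega)$. It does not depend on $x$, so $H_{m_\omega}(\xi^k_\omega)\ge-\log\Delta_k(\omega)$. By stationarity, $\frac1k\log\tau\circ\sigma^{kN}\to0$ in probability. By (1) and the ergodic theorem for $\sigma^N$,
$$-\frac1k\log\Delta_k\longrightarrow N\lambda-\int\log G\,dP\qquad\text{in probability}.$$

The partition in (2) with $n=kN$ refines $\xi^k_\omega$. Entropies are nonnegative, so Fatou's lemma applies. With Jensen's inequality and (9), we get
$$Nh_m\ge\liminf_k\frac1k\int H_{m_\omega}(\xi^k_\omega)\,dP\ge N\lambda-\int\log G\,dP\ge N\lambda-\log(C_2N).$$
Divide by $N$ and let $N\to\infty$. ∎

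Corollary 7 and Proposition 8 prove Theorem 1.

## 6. Mixing

*Proof of Theorem 2.* Let $v$ and $V$ be smooth positive functions on $X$, and put
$$c_n(\omega)=m_\omega\big(V^2\cdot v^2\circ f^n_\omega\big)-m_\omega(V^2)\,m_{\sigma^n\omega}(v^2).$$
Let $Q=(V,T^-_\omega/\beta(\omega))$. Apply (5) at $\sigma^n\omega$ to $(f^n_\omega)_*Q$, use Lemma 4, and divide by $a_n$. This gives
$$c_n(\omega)\le\varepsilon\|V\|_\infty^2+K(\sigma^n\omega)\,\frac{q_n(\omega)}{a_n(\omega)}\,(M+E)(Q).$$
The law of $K\circ\sigma^n$ does not depend on $n$, and $q_n/a_n\to0$ almost surely. So the last term tends to $0$ in probability.

Replacing $v^2$ by $1+\|v\|_\infty^2-v^2$ changes the sign of $c_n$. Since $\varepsilon$ is arbitrary, $c_n\to0$ in probability. The $c_n$ are uniformly bounded, so they also tend to $0$ in $L^1(P)$.

Now take $\Psi=1_A(\omega)V^2(x)$ and $\Psi'=1_{A'}(\omega)v^2(x)$, with $A,A'\subset\Omega$ measurable. Then
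$$\int\Psi\cdot\Psi'\circ F^n\,dm=\int1_A(\omega)\,m_\omega(V^2)\;1_{A'}(\sigma^n\omega)\,m_{\sigma^n\omega}(v^2)\,dP+o(1).$$
Since $\sigma$ is mixing, this tends to $\int\Psi\,dm\int\Psi'\,dm$. Functions of this form span a dense subspace of $L^2(m)$. ∎

**Remark.** The argument also applies to a single automorphism $f$ of positive entropy of a compact Kähler surface. Its Green currents satisfy (A1)–(A3) by [Ca, DS]. Regard $f$ as a constant cocycle over a nontrivial Bernoulli shift, and apply the proof to the measures $P\otimes\nu_0$ with $\nu_0$ invariant under $f$. This proves the classical uniqueness theorem without Pesin theory.
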